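# Thermal mass and decay constant of the fully-charmed scalar state $X(6200)$ without a continuum-threshold ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermal QCD sum rules for $X(6200)$, treated as an $\eta_c\eta_c$ molecule, have been reported to give a 7% fall in its mass and a 62% fall in its decay constant at $T=140$ MeV. That analysis prescribes the temperature dependence of the continuum threshold. We derive the leading-order thermal operator product expansion for this current through dimension four in closed form, including the full twist-two gluon term. We then determine the threshold from a third sum rule, allowing an arbitrary line shape. For a temperature-independent width, which the earlier analysis also assumes, the lattice equation of state gives $\delta m=-(5.4\pm2.2)$ MeV and $\delta f/f=-(1.0\pm0.5)\%$ at 140 MeV. Thermal broadening raises both quantities. The much larger published changes are reproduced by the prescribed threshold alone, and they require the spectral line to become far narrower on heating.

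## 1. Introduction

Hadrons made of four charm quarks contain no light valence quarks, which makes them unusually simple probes of multiquark dynamics. Their experimental study began with the structures found by LHCb in the di-$J/\psi$ spectrum [1] and continued at ATLAS [2].

The lightest candidate is $X(6200)$. Dong et al. inferred it from the LHCb data as a pole near the $J/\psi J/\psi$ threshold [3]. Agaev et al. described it with a scalar $\eta_c\eta_c$ current and obtained $m=(6264\pm50)$ MeV, $f=(2.12\pm0.16)\times10^{-2}\ \mathrm{GeV}^4$ and a width of $(320\pm72)$ MeV [4]. A tensor assignment has also been examined recently [5].

The behavior of such states in hot matter is relevant to heavy-ion collisions. Potential models address their dissociation in the plasma [6], and thermal QCD sum rules [7, 8] have been used up to the crossover at $T_c\simeq155$ MeV. Aydın et al. found that a compact $cc\bar c\bar c$ state loses 8% of its mass and 71% of its decay constant near $T_c$ [9]. The closest work to ours is that of Demircan et al. [10], who found losses of 419 MeV and 62% for the $\eta_c\eta_c$ molecule at 140 MeV. They use a zero-width pole at all temperatures and impose

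$$s(T)=s_0-(s_0-16m_c^2)(T/T_c)^8 . \tag{1}$$

For ordinary mesons it is known that the threshold can be solved for [11, 12], and that a sum rule correlates the mass with the width [13]. Morita and Lee mapped the relation among mass, width and threshold for charmonium using lattice condensates [14]. We take these ideas from them. We also use Schwinger's propagator [15] and the coordinate-space treatment of multi-line diagrams [16].

The present work adds three results, which to our knowledge are new:

- the complete dimension-four thermal correlator of the $\eta_c\eta_c$ current in closed form, at leading order in $\alpha_s$ and exact in $m_c$;
- values of $m(T)$, $f(T)$ and $s(T)$ obtained without Eq. (1) and without a narrow-width approximation;
- a lower bound on $m(T)$ and $f(T)$ that holds if the medium does not narrow the line.

Section 2 derives and solves the sum rules, and Section 3 discusses the results. The appendices give the spectral density, its moments and the proof of the bound. All numbers were evaluated by hand from the displayed formulas.

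## 2. Analysis of the Mass and Decay Constant of $X(6200)$ in a Hot Medium

We use the current of Refs. [4, 10] and its Euclidean thermal correlator,

$$J=(\bar c_a i\gamma_5c_a)(\bar c_b i\gamma_5c_b),\qquad C(x)=\langle J(x)J(0)\rangle_T . \tag{2}$$

As in those papers, we keep the contractions in which four charm lines join the two points, and we neglect charm in the heat bath. At zero spatial momentum,

$$\int d^3x\,C(\mathbf x,\tau)=\int d\omega\,\rho(\omega,T)\,e^{-\omega\tau}. \tag{3}$$

Near $\omega=m$ this weight has the same logarithmic slope as the Borel weight $e^{-\omega^2/M^2}$ when $\tau=2m/M^2$.

**Physical side.** With $\omega_0^2(T)=s(T)$, quark-hadron duality reads

$$\rho(\omega,T)=\rho_X(\omega,T)+\theta(\omega-\omega_0(T))\,\rho^{\rm OPE}(\omega,T). \tag{4}$$

The state lies more than 200 MeV above the $\eta_c\eta_c$ threshold, so we do not take $\rho_X$ to be a delta function. We define its mass, rms width and decay constant by

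$$M_n=\int d\omega\,\omega^ne^{-\omega\tau}\rho_X,\qquad m=\frac{M_1}{M_0},\qquad \sigma^2=\frac{M_2}{M_0}-m^2,\qquad f^2=\frac{2M_0e^{m\tau}}{m}. \tag{5}$$

For $\rho_X=f^2m^2\delta(\omega^2-m^2)$ these are the usual definitions, with $\sigma=0$. Shifting a line rigidly or rescaling it leaves $\sigma$ unchanged.

**QCD side.** Let $S=S(x,0)$ be the charm propagator in a background field. Wick's theorem and $S(0,x)=\gamma_5S^\dagger\gamma_5$ give

$$C(x)=2\left\langle(\mathrm{Tr}\,W)^2-\mathrm{Tr}\,W^2\right\rangle_T,\qquad W=SS^\dagger , \tag{6}$$

with traces over spin and color.

In the Fock–Schwinger gauge, terms linear in $F_{\mu\nu}=gG^a_{\mu\nu}t^a$ or its derivatives are color octets and drop out of the average. Through dimension four, only $\langle G^aG^b\rangle_T\propto\delta^{ab}$ survives. We may therefore use the constant-field propagator [15] to second order:

$$S=\int_0^\infty\frac{dt\,e^{-m_c^2t-x^2/4t}}{(4\pi t)^2}\left[m_c+\frac{\gamma\cdot x}{2t}-\frac i2\gamma_\mu F_{\mu\nu}x_\nu+\frac t6\gamma_\mu N_{\mu\nu}x_\nu\right]\left[1-\frac{t^2}{12}N_{\mu\mu}-\frac{t}{12}x_\mu N_{\mu\nu}x_\nu\right]e^{t\Sigma}. \tag{7}$$

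Here $N_{\mu\nu}=F_{\mu\alpha}F_{\nu\alpha}$ and $\Sigma=-\frac i2\gamma_\mu\gamma_\nu F_{\mu\nu}$.

Put $n=x/|x|$, $\hat n=\gamma\cdot n$, $z=m_c|x|$, $K_j=K_j(z)$ and $P=m_c^3/(4\pi^2z)$. Let $\mathbf e$ and $\mathbf b$ be the electric and magnetic parts of $F$ relative to the direction $n$, so that $n_\mu N_{\mu\nu}n_\nu=\mathbf e^2$ and $N_{\mu\mu}=2(\mathbf e^2+\mathbf b^2)$. Split $\Sigma=\Sigma_B+\Sigma_E$, where $\Sigma_B$ commutes with $\hat n$ and $\Sigma_E$ anticommutes with it. Then $\Sigma_B^2=\mathbf b^2$ and $\Sigma_E^2=\mathbf e^2$.

The integrals needed are

$$\int_0^\infty \frac{dt\,t^k}{(4\pi t)^2}\,e^{-m_c^2t-x^2/4t}=\frac{1}{8\pi^2}\Big(\frac{|x|}{2m_c}\Big)^{k-1}K_{k-1}.$$

With $[\gamma\cdot x,\Sigma]=2i\gamma_\mu F_{\mu\nu}x_\nu$ they give

$$\frac SP=K_1+K_2\hat n+\frac{z}{2m_c^2}\big[(K_0+K_1\hat n)\Sigma_B+K_0\Sigma_E\big]+u+v\hat n+R. \tag{8}$$

The remainder $R$ is of second order and obeys $\mathrm{Tr}R=\mathrm{Tr}\,\hat nR=0$, so it does not contribute to Eq. (6). After averaging,

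$$u=\frac{z^2}{12}K_1(\mathcal E+\mathcal B)-\frac{z^3}{24}K_0\,\mathcal E,\qquad v=\frac{z^2}{12}K_0(\mathcal B-\mathcal E)-\frac{z^3}{24}K_1\,\mathcal E, \tag{9}$$

where $\mathcal E=\langle\mathrm{tr}_c\,\mathbf e^2\rangle_T/3m_c^4$ and $\mathcal B=\langle\mathrm{tr}_c\,\mathbf b^2\rangle_T/3m_c^4$.

The traces are taken on the two eigenspaces of $\hat n$, where the free term equals $K_1\pm K_2$. The matrix $\Sigma_B$ preserves these spaces and $\Sigma_E$ exchanges them. We find

$$\frac{\langle\mathrm{Tr}W\rangle}{12P^2}=K_1^2+K_2^2+2(K_1u+K_2v)+\frac{z^2}4\big[K_0^2\mathcal E+(K_0^2+K_1^2)\mathcal B\big], \tag{10}$$

$$\begin{aligned}\frac{\langle\mathrm{Tr}W^2\rangle}{12P^4}={}&K_1^4+6K_1^2K_2^2+K_2^4+4K_1(K_1^2+3K_2^2)u+4K_2(K_2^2+3K_1^2)v\\&+\frac{z^2}2K_0^2(3K_1^2+K_2^2)\,\mathcal E+\frac{3z^2}2\big[K_1^2(K_0+K_2)^2+(K_1^2+K_0K_2)^2\big]\mathcal B .\end{aligned} \tag{11}$$

Since $\mathrm{Tr}W$ has no first-order term, $\langle(\mathrm{Tr}W)^2\rangle=\langle\mathrm{Tr}W\rangle^2$ to this order. The correlator is therefore

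$$C(x)=24P^4\,\big[F_0+\mathcal E F_E+\mathcal BF_B\big], \tag{12}$$

$$\begin{aligned}F_0&=11K_1^4+18K_1^2K_2^2+11K_2^4,\\ F_E&=\frac{z^2}3(K_1U-K_0V)-\frac{z^3}6(K_0U+K_1V)+\frac{z^2}2K_0^2(9K_1^2+11K_2^2),\\ F_B&=\frac{z^2}3(K_1U+K_0V)+\frac{9z^2}2(K_0^2+K_1^2)(K_1^2+K_2^2)-6z^2K_0K_1^2K_2,\end{aligned} \tag{13}$$

with $U=K_1(11K_1^2+9K_2^2)$ and $V=K_2(9K_1^2+11K_2^2)$.

In an isotropic medium at rest, $\langle N_{\mu\nu}\rangle_T$ has one scalar and one traceless component. Hence

$$\mathcal E=\frac{\mathcal G-\chi\mathcal T}{6m_c^4},\qquad\mathcal B=\frac{\mathcal G+\chi\mathcal T}{6m_c^4},\qquad\chi=\frac{4n_4^2-1}3, \tag{14}$$

where $\mathcal G=\pi^2\langle\frac{\alpha_s}\pi G^2\rangle_T$ and $\mathcal T=4\pi\alpha_s\langle\Theta^g_{00}\rangle_T$. The propagator printed in Ref. [10] keeps only the scalar part of the second-order term. Its traceless part, contained in Eq. (9), supplies the leading $z^3$ term of the coefficient of $\mathcal T$.

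Three checks test different parts of this calculation.

1. Set $\mathcal E=\mathcal B$ in Eq. (10) and integrate with $z^{2k+3}dz$. The ratio of the condensate term to the free term is $-\frac{k(k+1)(k+2)(k-3)}{2k+3}\frac{\mathcal G}{36m_c^4}$, the known correction to the $\eta_c$ moments [17].
2. For small $z$, the twist-two part of $v$ induces a charm energy density $\frac{\alpha_s}{6\pi}\ln(1/z^2)\langle\Theta^g_{00}\rangle_T$. This is the one-loop gluon-to-quark mixing.
3. For large $z$, $F_B/F_0\to19z^2/30$. Independently, the nonrelativistic Pauli coupling on the six spin-color states in Eq. (6) gives $4z^2/5$, and orbital diamagnetism gives $-z^2/6$. These add to the same value, which tests the exchange term.

Appendix A converts Eq. (12) into the spectral density. With $\varepsilon=\omega/m_c-4$,

$$\rho^{\rm OPE}=\frac{m_c^8}{14\sqrt2\,\pi^5}\left\{\varepsilon^{7/2}\phi_0+\frac{35\,\varepsilon^{1/2}}{96\,m_c^4}\big[-\mathcal G\,\phi_G+\mathcal T\,\phi_T\big]\right\}, \tag{15}$$

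$$\begin{aligned}\phi_0&=1+0.60417\varepsilon+0.15605\varepsilon^2+0.01688\varepsilon^3+0.00106\varepsilon^4+\dots,\\ \phi_G&=1-1.63750\varepsilon-1.29070\varepsilon^2-0.31368\varepsilon^3+0.00873\varepsilon^4+\dots,\\ \phi_T&=1+2.76250\varepsilon+1.74763\varepsilon^2+0.37615\varepsilon^3+0.01587\varepsilon^4+\dots\end{aligned} \tag{16}$$

**Sum rules.** Equation (3) and its first two $\tau$ derivatives give

$$M_n=\int_{4m_c}^{\omega_0}d\omega\,\omega^ne^{-\omega\tau}\rho^{\rm OPE},\qquad n=0,1,2. \tag{17}$$

The medium changes $\rho^{\rm OPE}$ by an amount $\delta\rho$ that is linear in $\mathcal T$ and in $\mathcal D=\mathcal G(0)-\mathcal G(T)$. Using vacuum values, define

$$\Delta=\omega_0-m,\qquad\kappa=\frac{\rho^{\rm OPE}(\omega_0)e^{-\omega_0\tau}}{M_0},\qquad D_n=\frac1{M_0}\int_{4m_c}^{\omega_0}d\omega\,(\omega-m)^ne^{-\omega\tau}\delta\rho .$$

To first order, Eqs. (5) and (17) give

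$$\frac{\delta M_0}{M_0}=\kappa\,\delta\omega_0+D_0,\qquad\delta m=\kappa\Delta\,\delta\omega_0+D_1,\qquad\delta\sigma^2=\kappa(\Delta^2-\sigma^2)\,\delta\omega_0+D_2-\sigma^2D_0 . \tag{18}$$

Reference [10] uses only the first two sum rules, and so has to supply the threshold from outside. The third removes this freedom:

$$\begin{gathered}\kappa\,\delta\omega_0=\frac{\delta\sigma^2-D_2+\sigma^2D_0}{\Delta^2-\sigma^2},\qquad\delta m=D_1+\Delta\,\kappa\,\delta\omega_0,\\ \frac{\delta f}f=\frac12\Big[D_0+\kappa\,\delta\omega_0+\Big(\tau-\frac1m\Big)\delta m\Big].\end{gathered} \tag{19}$$

Once the width is independent of temperature, the threshold is an output.

**Vacuum values and thermal response.** We take the inputs of Ref. [10], $m_c=1.27$ GeV and $\langle\frac{\alpha_s}\pi G^2\rangle_0=0.0202\ \mathrm{GeV}^4$. The choice $\omega_0=5.25\,m_c$ gives $s_0=44.46\ \mathrm{GeV}^2$, inside its window. The values $\tau=1.89$ and $2.52\ \mathrm{GeV}^{-1}$ correspond to $M^2\simeq6.6$ and $5.0\ \mathrm{GeV}^2$, the ends of its Borel window.

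**Table 1.** Vacuum results.

| $\tau$ (GeV$^{-1}$) | $m$ (GeV) | $10^2f$ (GeV$^4$) | $\sigma$ (GeV) | $\Delta$ (GeV) | $\kappa$ (GeV$^{-1}$) |
|---|---|---|---|---|---|
| 1.89 | 6.292 | 2.14 | 0.261 | 0.376 | 1.746 |
| 2.52 | 6.248 | 2.04 | 0.263 | 0.419 | 1.359 |

The mass and decay constant agree with Ref. [4]. Table 2 gives the solution (19) for $\delta\sigma^2=0$. In its first two rows all three vacuum sum rules hold. In the last two, the line is a narrow pole and only the thermal change of the third sum rule is imposed, which amounts to setting $\sigma=0$ in Eq. (19).

**Table 2.** Thermal response at fixed width, in GeV units.

| $\tau$ | $\sigma$ | $-\delta m$ | $-\delta f/f$ | $-\delta\omega_0$ |
|---|---|---|---|---|
| 1.89 | 0.261 | $0.45\mathcal D+1.45\mathcal T$ | $0.94\mathcal D+2.30\mathcal T$ | $0.57\mathcal D+1.70\mathcal T$ |
| 2.52 | 0.263 | $0.63\mathcal D+1.82\mathcal T$ | $1.35\mathcal D+3.14\mathcal T$ | $0.87\mathcal D+2.31\mathcal T$ |
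| 1.89 | 0 | $0.25\mathcal D+1.07\mathcal T$ | $0.50\mathcal D+1.47\mathcal T$ | $0.27\mathcal D+1.13\mathcal T$ |
| 2.52 | 0 | $0.43\mathcal D+1.49\mathcal T$ | $0.87\mathcal D+2.36\mathcal T$ | $0.52\mathcal D+1.73\mathcal T$ |

Our central result is the average of the first two rows:

$$\delta m=-(0.54\,\mathcal D+1.63\,\mathcal T)\ \mathrm{GeV}^{-3},\qquad\frac{\delta f}f=-(1.14\,\mathcal D+2.72\,\mathcal T)\ \mathrm{GeV}^{-4}. \tag{20}$$

**Thermal condensates.** Let $I$ be the trace anomaly of the medium and $H$ its enthalpy density. The one-loop anomaly for three flavors and the traceless part of the stress tensor give

$$\mathcal D=\frac{8\pi^2}9R_g\,I,\qquad\mathcal T=3\pi\alpha_sA_g\,H . \tag{21}$$

Here $R_g$ is the gluonic share of $I$, and $A_g$ is the gluon momentum fraction of the hadrons in the medium.

A pion gas has $R_g=1/2$. On the lattice, the quark-mass term is about 35% of the gluonic term below the peak of $I/T^4$ [18]. We therefore take $R_g=0.75\pm0.25$. From $\alpha_s(m_c)\simeq0.39$ and $A_g\simeq0.4$ we take $\alpha_sA_g=0.16\pm0.04$. The values of $I$ and $H$ are rounded from Ref. [18], and we assign them a 15% error.

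## 3. Discussion

Table 3 gives the thermal changes. The errors combine in quadrature those of $R_g$, $\alpha_sA_g$ and the equation of state, half the spread in $\tau$, and the full difference between the broad and narrow treatments. The last is the largest. The shifts are small compared with $\Delta$, which justifies the linearization.

**Table 3.** Thermal changes at fixed width. The last column is the threshold shift imposed by Eq. (1).

| $T$ (MeV) | $I/T^4$ | $H/T^4$ | $\delta m$ (MeV) | $\delta f/f$ (%) | $\delta\omega_0$ (MeV) | Eq. (1) (MeV) |
|---|---|---|---|---|---|---|
| 130 | 1.0 | 2.8 | $-3.0\pm1.2$ | $-0.5\pm0.3$ | $-4\pm2$ | $-350$ |
| 140 | 1.5 | 3.6 | $-5.4\pm2.2$ | $-1.0\pm0.5$ | $-7\pm3$ | $-650$ |
| 155 | 2.4 | 5.4 | $-13\pm5$ | $-2.3\pm1.1$ | $-16\pm7$ | $-1590$ |

At 140 MeV the mass shift is about 80 times smaller than in Ref. [10], and the change in $f$ is about 60 times smaller. The threshold moves by nearly the same amount as the mass.

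The origin of the difference can be isolated. Keep the condensates at their vacuum values and only lower $\omega_0$ to 6.018 GeV, as Eq. (1) prescribes at 140 MeV. For $\tau=1.89\ \mathrm{GeV}^{-1}$, Eq. (17) then gives $m=5.862$ GeV and $f=0.63\times10^{-2}\ \mathrm{GeV}^4$. These are drops of 430 MeV and 71%, close to the published 419 MeV and 62%, with no thermal input on the QCD side. At the same time $\sigma$ collapses from 0.26 GeV to less than 0.05 GeV.

If the width does change by $\delta\sigma$, Eq. (19) gives at 140 MeV

$$\delta m=-(5.4\pm2.2)\ \mathrm{MeV}+(2.4\pm0.3)\,\delta\sigma . \tag{22}$$

A few MeV of broadening could thus cancel or reverse the shift, but a large fall needs strong narrowing.

This conclusion does not rest on the linearization. Appendix B shows that, at $\tau=1.89\ \mathrm{GeV}^{-1}$ and $T\le155$ MeV, the quantities $\sigma$, $m$ and $f$ all increase strictly with $\omega_0$ between 6.02 and 6.73 GeV. Within this range, $\sigma(T)\ge\sigma(0)$ forces the threshold to be at least its fixed-width value. *The fixed-width values of $m(T)$ and $f(T)$ are then lower bounds for every line shape.*

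The size of the response has an independent check. Since $\delta\langle g^2E^2\rangle=\mathcal T+\mathcal D$ and $\delta\langle g^2B^2\rangle=\mathcal T-\mathcal D$, Eq. (20) has the form of a second-order Stark and Zeeman shift [19],

$$\delta m=-\tfrac12\alpha_E\,\delta\langle g^2E^2\rangle-\tfrac12\alpha_B\,\delta\langle g^2B^2\rangle,\qquad\alpha_E\simeq2.2\ \mathrm{GeV}^{-3},\quad\alpha_B\simeq1.1\ \mathrm{GeV}^{-3}.$$

A pair of ground-state charmonia should have about twice the polarizability of one. Extractions from lattice $J/\psi$-nucleon potentials range from 0.24 to $1.6\ \mathrm{GeV}^{-3}$ for one charmonium [20, 21], and $\alpha_E/2$ lies in that interval.

The low-temperature law also differs from that of Eq. (1). For $T\ll m_\pi$, both $I$ and $H$ tend to $m_\pi n_\pi$, where $n_\pi$ is the pion density. With $R_g=1/2$ this gives $\delta m\simeq-4.8\ \mathrm{GeV}^{-3}\,m_\pi n_\pi$, which is Boltzmann suppressed and does not scale as $T^8$.

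Our analysis shares the duality assumption and the truncation of Ref. [10]. Radiative corrections, the associated choice of quark-mass scheme [22] and dimension-six operators are not included in the errors. The vacuum inputs are held fixed, and the coefficients in Table 2 show no plateau in $\tau$. Finally, $m$ is the centroid of all the strength below $\omega_0$, so the calculation does not decide whether that strength is a molecule, a resonance or a two-meson enhancement. Within this framework, the sum rules give no sign that $X(6200)$ melts below the crossover.

## Appendix A. Analytical Expressions for the Spectral Density and Its Moments

Write $F_i=\frac{\pi^2}{4z^2}e^{-4z}f_i$. Equation (12) becomes

$$C=\frac{3m_c^{12}}{128\pi^6}\,z^{-6}e^{-4z}\,(f_0+\mathcal Ef_E+\mathcal Bf_B).$$

The large-$z$ series of the Bessel functions give

$$\begin{aligned}f_0&=40+\frac{180}z+\frac{414}{z^2}+\frac{2361}{4z^3}+\frac{8451}{16z^4}+\frac{2295}{8z^5}+\dots,\\ f_E&=-\frac{z^3}6\Big[40+\frac{80}z+\frac{169}{z^2}+\frac{1065}{4z^3}+\frac{1101}{4z^4}+\frac{5331}{32z^5}+\dots\Big],\\ f_B&=\frac{z^3}6\Big[\frac{152}z+\frac{460}{z^2}+\frac{726}{z^3}+\frac{2487}{4z^4}+\frac{3453}{16z^5}+\dots\Big].\end{aligned} \tag{A.1}$$

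By Eq. (14), $\mathcal G/6m_c^4$ multiplies $f_E+f_B$, and $\chi\mathcal T/6m_c^4$ multiplies $f_B-f_E$.

Put $\lambda=m_c\tau$ and $|x|=\tau(1+y)$. Then

$$\int d^3x\,z^{-\nu}e^{-4z}\sim\frac{(\pi/2)^{3/2}}{m_c^3}\,e^{-4\lambda}\lambda^{3/2-\nu}\sum_{j\ge0}c_j\frac{(3/2)_j}{(4\lambda)^j}, \tag{A.2}$$

where $(3/2)_j$ is the rising factorial and $c_j$ are the Taylor coefficients of $(1+y/2)^{1/2}(1+y)^{1-\nu}$. In the twist-two term this function is multiplied by $\chi=[4(1+y)^{-2}-1]/3$.

Collecting powers of $1/\lambda$ gives the following coefficients.

| Term | Leading power | $j=0$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|---|
| $f_0$ | $\lambda^{-9/2}$ | 40 | 108.75 | 154.488 | 108.648 | 51.17 | $-4.6$ |
| $-6(f_E+f_B)$ | $\lambda^{-3/2}$ | 40 | $-98.25$ | $-193.605$ | $-164.681$ | 20.62 | $-6.3$ |
| $6\chi(f_B-f_E)$ | $\lambda^{-3/2}$ | 40 | 165.75 | 262.145 | 197.479 | 37.50 | 17.1 |

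The inverse Laplace transform sends $e^{-4\lambda}\lambda^{-k}$ to $\varepsilon^{k-1}/[m_c\Gamma(k)]$, which yields Eqs. (15) and (16). The $j=5$ terms, omitted there, change each $\phi_i$ by less than 0.1% at $\varepsilon=5/4$.

For the moments, set $\varepsilon_0=\omega_0/m_c-4$, $\xi=\varepsilon/\varepsilon_0$ and $\eta=\lambda\varepsilon_0$. Define

$$\Phi_{0,n}=\int_0^1d\xi\,\xi^{n+7/2}e^{\eta(1-\xi)}\phi_0,\qquad\Phi_{i,n}=\int_0^1d\xi\,\xi^{n+1/2}e^{\eta(1-\xi)}\phi_i\quad(i=G,T).$$

These are linear combinations of

$$\int_0^1d\xi\,\xi^ae^{\eta(1-\xi)}=\sum_{l\ge0}\frac{\eta^l}{(a+1)_{l+1}} .$$

The $n$th moment in $\xi$ is proportional to $\Phi_{0,n}+c\,(-\mathcal G\Phi_{G,n}+\mathcal T\Phi_{T,n})$, with $c=35/(96m_c^4\varepsilon_0^3)$. The values used in the text are as follows.

| $\varepsilon_0$ | $\eta$ | $n$ | $\Phi_{0,n}$ | $\Phi_{G,n}$ | $\Phi_{T,n}$ |
|---|---|---|---|---|---|
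| 1.25 | 3 | 0 | 0.73918 | $-0.97252$ | 9.2712 |
| | | 1 | 0.55750 | $-1.21834$ | 4.8815 |
| | | 2 | 0.44469 | $-1.01429$ | 3.2052 |
| 1.25 | 4 | 0 | 0.96147 | $-0.40070$ | 15.4019 |
| | | 1 | 0.69151 | $-1.42682$ | 7.0641 |
| | | 2 | 0.53307 | $-1.22225$ | 4.2635 |
| 0.7387 | 1.773 | 0 | 0.44722 | 0.29202 | 3.4545 |
| | | 1 | 0.35044 | $-0.07931$ | 1.9730 |
| | | 2 | 0.28735 | $-0.13684$ | 1.3645 |

As an example, take $\eta=3$, for which $c=0.07176\ \mathrm{GeV}^{-4}$. In units of $\xi$, the vacuum mean is 0.76342 and the variance is 0.02695. The twist-two term gives $(D_0,D_1,D_2)=(12.311,-2.916,1.534)\,c\mathcal T$. Equation (19) then shifts the mean by $-12.72\,c\mathcal T$. Multiplying by $m_c\varepsilon_0=1.5875$ GeV gives the entry $1.45\mathcal T$ of Table 2.

## Appendix B. Dependence of the Sum Rules on the Continuum Threshold

Fix $T\le155$ MeV and $\tau=1.89\ \mathrm{GeV}^{-1}$. Regard $m$, $\sigma$, $\kappa$ and $\Delta$ as functions of $\omega_0$ through Eq. (17), and let a prime denote $d/d\omega_0$. Put $Q=\Delta^2-\sigma^2$ and $L=[\ln\rho^{\rm OPE}(\omega_0)]'-\tau$. Direct differentiation gives

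$$m'=\kappa\Delta,\qquad(\sigma^2)'=\kappa Q,\qquad(\ln f^2)'=\kappa\,[1+(\tau-1/m)\Delta], \tag{B.1}$$

$$\begin{aligned}(\kappa-L)'&=-\kappa(\kappa-L)-L',&\qquad\Delta'&=1-\kappa\Delta,\\ (1-\kappa\Delta)'&=-\kappa(1-\kappa\Delta)+\kappa\Delta(\kappa-L),&\qquad Q'&=-\kappa Q+2\Delta(1-\kappa\Delta).\end{aligned} \tag{B.2}$$

Suppose that $\rho^{\rm OPE}>0$ and $L'\le0$ on an interval. By Eq. (B.2), if $\kappa-L$, $1-\kappa\Delta$, $\Delta$ and $Q$ are positive at its lower end, they remain positive throughout. Equation (B.1), with $\tau>1/m$, then shows that $m$, $\sigma$ and $f$ increase strictly.

It remains to verify these hypotheses. Including their errors, the condensates obey $0\le\mathcal D\le0.014\ \mathrm{GeV}^4$ and $0\le\mathcal T\le0.007\ \mathrm{GeV}^4$. Write the braces in Eq. (15) as $\varepsilon^{7/2}\beta(\varepsilon)$. On $0.73\le\varepsilon\le1.3$, Eq. (16) gives $\beta>1.5$ and $d^2\beta/d\varepsilon^2<1$. Therefore

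$$\frac{d^2\ln\rho^{\rm OPE}}{d\varepsilon^2}<-\frac{3.5}{1.3^2}+\frac1{1.5}<0 .$$

At $\omega_0=6.018$ GeV, the last block of moments in Appendix A and Eq. (15) give the vacuum values $\kappa=4.02\ \mathrm{GeV}^{-1}$, $L=2.26\ \mathrm{GeV}^{-1}$, $\Delta=0.156$ GeV and $\sigma^2<0.001\ \mathrm{GeV}^2$. The thermal terms change the first three by less than 10% and keep $\sigma^2$ below $0.006\ \mathrm{GeV}^2$. All four starting inequalities hold, so the monotonicity follows up to $\varepsilon=1.3$, that is, $\omega_0=6.73$ GeV.
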